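\documentclass[letterpaper,onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{{\rm E}}
\newcommand{\FSU}{{\rm F}^{\rm SU}}

\begin{document}

\title{A Short Derivation of the Outage Probability of Open-Loop Multi-Antenna Links in Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the closed-form outage probability obtained by Louie, McKay and Collings for multi-antenna links in a Poisson ad hoc network, including noise and self-interference. We treat all diversity orders at once. Summing over the diversity order with geometric weights turns the gamma distributed signal power into an exponential one, and the interference then enters only through the probability that a Poisson count is zero. The outage formula is read off as a coefficient of the resulting generating function. The proof needs neither the distribution function of the interference nor the derivatives of its Laplace transform, and it involves no recursion. The same generating function also gives the transmission capacity at low node intensities.
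\end{abstract}

\begin{IEEEkeywords}
Ad hoc networks, generating functions, multiple antennas, outage probability, Stirling numbers, transmission capacity.
\end{IEEEkeywords}

\section{Introduction}

The outage probability of a wireless link is easy to compute when the interferers form a Poisson point process (PPP) and the desired signal is Rayleigh faded. The signal power is then exponential, and the success probability is one value of the Laplace transform of the interference plus noise \cite{baccelli06}. With multiple antennas, the signal power is typically gamma distributed with an integer shape parameter $m$, which we call the diversity order, and the calculation is harder.

For this case, Louie, McKay and Collings \cite[Theorem~1]{louie11} found an explicit finite sum involving Stirling numbers of both kinds. It covers spatial multiplexing with maximum ratio combining (MRC) and zero forcing (ZF) receivers, as well as their approximate model of orthogonal space time block codes (OSTBC). Their derivation integrates a series for the distribution function of the interference \cite{weber07} term by term, and resums the result with Dobi\'nski's formula.

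Other treatments start from higher derivatives of the Laplace transform \cite{hunter08,ganti09}, or from higher-order Campbell--Mecke formulas \cite{schilcher16}. The derivatives needed here were expressed through Stirling numbers in \cite[Theorem~3.2]{hofert11}, in work on copulas. The simplest treatment known to us, and the closest to ours, is that of Yu, Li, Zhang, Haenggi and Letaief \cite{yu18}. They derive a recursion for the derivatives, solve it through a differential equation for its generating function, and express the success probability through a Toeplitz matrix exponential.

In this paper, we prove the theorem of \cite{louie11} in full by summing over $m$ at the outset. The gamma densities add up to an exponential, so a single Rayleigh calculation gives the generating function of the success probabilities for all $m$. The Stirling numbers then appear as the Taylor coefficients of the exponential and the logarithm in $t^{\delta}=e^{\delta\log t}$. Finally, we use the generating function to obtain the transmission capacity.

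The ingredients are classical, and our contribution is the short argument which combines them. The generating function is equivalent to that of \cite[Lemma~2]{yu18}. It rests on the familiar fact that a geometric sum of exponential variables is exponential, and its interference factor is the generating function of the discrete stable law \cite{steutel79}. The Laplace transform of the interference is standard, and our way of evaluating it borrows the ideas of counting dominant interferers \cite{weber07} and of absorbing fading into distances \cite{haenggi08}. The composition of the two Stirling generating functions is known from the theory of generalized factorial coefficients \cite[Ch.~8]{charalambides02}.

\section{System Model}

We adopt the model of \cite{louie11}. Nodes of intensity $\lambda$ in $\mathbb{R}^2$ transmit independently with probability $p$, so that the active interferers form a PPP $\{X_\ell\}$ of intensity $p\lambda$. The path loss exponent is $\alpha>2$. The signal-to-interference-and-noise ratio (SINR) of a receiver at the origin is
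\begin{align}\label{eq:sinr}
\gamma=\frac{W}{Y+I+1},\qquad I=\sum_{\ell}|X_\ell|^{-\alpha}\Psi_\ell .
\end{align}
Here $W\sim{\rm Gamma}(m,\theta)$ is the signal power, $Y\sim{\rm Gamma}(u,\Upsilon)$ is the self-interference, and the $\Psi_\ell\sim{\rm Gamma}(n,\Omega)$ are the gains of the interferers. These variables are independent of each other and of the PPP. The shape $m$ is a positive integer, whereas the shapes $u,n$ and the scales $\theta,\Upsilon,\Omega$ are arbitrary positive numbers. We also allow $Y=0$.

For example, with $M$ streams and $N$ receive antennas, MRC has $(m,u,n)=(N,M-1,M)$, and ZF has $(m,n)=(N-M+1,M)$ and $Y=0$. The values for OSTBC are listed in \cite[Table~I]{louie11}.

All the moments we need follow from the definition of the gamma function: if $G\sim{\rm Gamma}(v,\vartheta)$, $a>-v$ and $c\ge0$, then
\begin{align}\label{eq:moment}
\E\left[G^a e^{-cG}\right]=\frac{\Gamma(v+a)}{\Gamma(v)\vartheta^{v}}\left(c+\frac1\vartheta\right)^{-v-a}.
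\end{align}

\subsection{Performance Measures}

For a threshold $\beta>0$, the outage probability is ${\rm F}_\gamma(\beta)={\rm Pr}(\gamma\le\beta)$. Let $\lambda(\epsilon)$ be the value of $p\lambda$ at which this probability equals $\epsilon$. If each node sends $\zeta$ symbols per channel use, the transmission capacity is
\begin{align}\label{eq:tcdef}
{\rm c}(\epsilon)=\zeta\,\lambda(\epsilon)(1-\epsilon).
\end{align}
Throughout, we abbreviate
\begin{align}\label{eq:abbr}
\delta=\frac{2}{\alpha},\qquad b=\frac{\beta}{\theta},\qquad V=b(Y+1),\qquad x=\lambda(b\Omega)^{\delta}\eta(n),
\end{align}
where
\begin{align}
\eta(n)=\frac{\pi p\,\Gamma(n+\delta)\Gamma(1-\delta)}{\Gamma(n)} .
\end{align}

\section{Outage Probability: Exact Analysis}

In this section, we state the outage formula and compare our proof with the earlier ones. Let $s(\cdot,\cdot)$ denote the signed Stirling numbers of the first kind, and $S(\cdot,\cdot)$ those of the second kind.

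\begin{theorem}[{\cite[Theorem~1]{louie11}}]\label{th:outage}
The SINR (\ref{eq:sinr}) has outage probability
\begin{align}\label{eq:main}
{\rm F}_\gamma(\beta)&=1-\frac{(-1)^{m-1}e^{-x}e^{-b}}{\Gamma(m)}\sum_{\ell=0}^{m-1}\binom{m-1}{\ell}(-b)^{\ell}\sum_{i=0}^{m-\ell-1}s(m-\ell,i+1)\,\delta^i\notag\\
&\hspace{2cm}\times\sum_{j=0}^{i}S(i,j)(-x)^j\sum_{\tau=0}^{\ell}\binom{\ell}{\tau}\E\left[e^{-bY}Y^\tau\right],
\end{align}
where
\begin{align}\label{eq:self}
\E\left[e^{-bY}Y^\tau\right]=\frac{\Gamma(\tau+u)}{\Gamma(u)\Upsilon^u}\left(b+\frac1\Upsilon\right)^{-\tau-u}.
\end{align}
If $Y=0$, this expectation is instead $1$ for $\tau=0$ and $0$ for $\tau\ge1$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:outage}.
\end{IEEEproof}

The proof is organized around one identity. Write $P_m=1-{\rm F}_\gamma(\beta)$, regarded as a sequence in $m$ with all other parameters of (\ref{eq:sinr}) held fixed. We show that
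\begin{align}\label{eq:gf}
\sum_{m\ge1}P_m z^{m-1}=\E\left[e^{-tV}\right]\frac{e^{-xt^{\delta}}}{t},\qquad t=1-z,\quad 0\le z<1 .
\end{align}
After multiplication by $t$, this says that a link with a geometrically distributed diversity order performs exactly like a Rayleigh link with threshold $t\beta$. Formula (\ref{eq:main}) is the coefficient of $z^{m-1}$ in (\ref{eq:gf}).

Note that the gamma laws of $Y$ and $\Psi_\ell$ are used only to evaluate moments. Thus (\ref{eq:main}) holds for any $Y\ge0$ and any independent, identically distributed (i.i.d.) gains with $\E[\Psi^\delta]<\infty$, upon setting $x=\pi p\lambda b^\delta\,\Gamma(1-\delta)\E[\Psi^\delta]$.

\subsection{Comparison}

The following work is required by the earlier arguments and not by ours.
\begin{itemize}
\item The proof in \cite{louie11} requires the series for a stable distribution function, and its subsequent resummation. It also integrates $(w-\beta(Y+1))^{-k\delta}$ against the density of $W$ for every $k$. These integrals diverge at their lower endpoint once $k\delta\ge1$, so this step needs further interpretation. In our proof, sums and integrals are interchanged only when all terms are nonnegative.
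\item The derivative approach starts from $P_m=\sum_{k<m}(-b)^k\mathcal{L}^{(k)}(b)/k!$, where $\mathcal{L}$ is the Laplace transform of $Y+I+1$. To reach (\ref{eq:main}), one must compute these derivatives, for instance by Leibniz's rule and the termwise differentiation and resummation in \cite{hofert11}, and then eliminate the sum over $k$. For us, that sum is the factor $1/t$ in (\ref{eq:gf}), which merely shifts $s(k,i)$ to $s(k+1,i+1)$.
\item In \cite{yu18}, the generating function is reached through the derivative formula, a recursion and a differential equation. We replace these three steps by one summation of the gamma densities. We also obtain the explicit sum (\ref{eq:main}), where \cite{yu18} gives a recursion or a matrix exponential. Those forms remain attractive for computation, since they avoid alternating sums.
\end{itemize}

\section{Transmission Capacity}

We now apply (\ref{eq:gf}) to the transmission capacity. Let $\FSU$ be the outage probability when $\lambda=0$. No outage constraint below $\FSU$ can be met, and the next theorem describes constraints just above it.

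\begin{theorem}\label{th:tc}
We have $\FSU=1-\sum_{\ell=0}^{m-1}\E[V^\ell e^{-V}]/\ell!$, and as $\epsilon\downarrow\FSU$,
\begin{align}\label{eq:tc}
{\rm c}(\epsilon)=\frac{\zeta\left(1-\FSU\right)}{A}\left(\epsilon-\FSU\right)+O\left(\left(\epsilon-\FSU\right)^2\right),
\end{align}
where
\begin{align}
A=\frac{\pi(b\Omega)^\delta\,\Gamma(n+\delta)}{\Gamma(n)\Gamma(m)}\sum_{\ell=0}^{m-1}\binom{m-1}{\ell}\Gamma(m-\ell-\delta)\,\E\left[V^\ell e^{-V}\right].
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:tc}.
\end{IEEEproof}

The sum in $A$ equals $\Gamma(m-\delta)\E[e^{-V}{}_1F_1(1-m;1+\delta-m;V)]$. Hence (\ref{eq:tc}) is the expansion of \cite[Theorem~2]{louie11}, apart from the factor $1-\FSU$. This factor comes from $1-\epsilon$ in (\ref{eq:tcdef}) and is omitted in the arXiv version of that paper. It is close to one at low outage levels.

\section{Conclusion}

We have derived the outage probability of \cite{louie11} from a single Rayleigh calculation, by summing over the diversity order and extracting one coefficient. The argument allows noise, self-interference and general interferer gains at no extra cost, and the linear term in the node intensity gives the transmission capacity.

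\appendices

\section{Proof of Theorem \ref{th:outage}}\label{app:outage}

We require two textbook facts. The first is the marking theorem \cite[Sec.~5.2]{kingman93}: if the points of a planar PPP of intensity $p\lambda$ carry i.i.d.\ marks, and each mark specifies a disc centered at the origin, then the number of points lying in their own discs is Poisson, with mean $p\lambda$ times the mean area of a disc.

The second is the pair of generating functions of the Stirling numbers \cite[Secs.~24.1.3--24.1.4]{abramowitz70}, namely $(e^y-1)^j/j!=\sum_{i\ge j}S(i,j)y^i/i!$ and, for $|w|<1$, $\log^{i}(1+w)/i!=\sum_{k\ge i}s(k,i)w^k/k!$. Summing the former against $v^j$, and differentiating the latter with $i+1$ in place of $i$, puts them in the form
\begin{align}\label{eq:stirling}
e^{v(e^y-1)}=\sum_{i\ge0}\frac{y^i}{i!}\sum_{j=0}^{i}S(i,j)v^j,\qquad
\frac{\log^i(1+w)}{i!\,(1+w)}=\sum_{k\ge i}s(k+1,i+1)\frac{w^k}{k!}.
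\end{align}

\subsubsection{Summing over the Diversity Order}

Fix $0\le z<1$ and let $t=1-z$. By (\ref{eq:sinr}), $P_m={\rm Pr}(W/\theta>V+bI)$. The densities of $W/\theta$ for $m=1,2,\ldots$ satisfy
\begin{align}
\sum_{m\ge1}z^{m-1}\frac{w^{m-1}e^{-w}}{(m-1)!}=e^{-tw}.
\end{align}
Integrate over $w>V+bI$ and take expectations. All terms are nonnegative and $V$ is independent of $I$, so
\begin{align}\label{eq:step1}
\sum_{m\ge1}P_mz^{m-1}=\frac1t\,\E\left[e^{-tV}\right]\E\left[e^{-tbI}\right].
\end{align}

\subsubsection{The Rayleigh Calculation}

Give each interferer an independent unit exponential variable $\xi_\ell$, and call it \emph{blocking} if $\xi_\ell<tb\Psi_\ell|X_\ell|^{-\alpha}$. Conditioned on the positions and gains, the probability that no interferer is blocking is $e^{-tbI}$. On the other hand, an interferer is blocking exactly when it lies in the disc of area $\pi(tb\Psi_\ell/\xi_\ell)^\delta$ centered at the origin. By the marking theorem and (\ref{eq:moment}), the number of blocking interferers is Poisson with mean
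\begin{align}
\pi p\lambda\,(tb)^\delta\,\E\left[\Psi^\delta\right]\E\left[\xi^{-\delta}\right]
=\pi p\lambda\,(tb\Omega)^\delta\,\frac{\Gamma(n+\delta)}{\Gamma(n)}\,\Gamma(1-\delta)=xt^\delta .
\end{align}
Therefore $\E[e^{-tbI}]=e^{-xt^\delta}$, and (\ref{eq:step1}) becomes (\ref{eq:gf}).

\subsubsection{Reading off the Coefficient}

Applying (\ref{eq:stirling}), first with $v=-x$ and $y=\delta\log t$ and then with $w=-z$, gives
\begin{align}\label{eq:factor1}
\frac{e^{-xt^\delta}}{t}
&=e^{-x}\sum_{i\ge0}\frac{\log^i t}{i!\,t}\,\delta^i\sum_{j=0}^{i}S(i,j)(-x)^j\notag\\
&=e^{-x}\sum_{k\ge0}\frac{(-z)^k}{k!}\sum_{i=0}^{k}s(k+1,i+1)\,\delta^i\sum_{j=0}^{i}S(i,j)(-x)^j .
\end{align}
The regrouping is the usual substitution of the power series $\delta\log(1-z)$, which has no constant term, into an entire function. For the other factor in (\ref{eq:gf}), expanding $e^{zV}$ into nonnegative terms and using $V=b(Y+1)$ gives
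\begin{align}\label{eq:factor2}
\E\left[e^{-tV}\right]=\sum_{\ell\ge0}\frac{z^\ell}{\ell!}\E\left[V^\ell e^{-V}\right]
=e^{-b}\sum_{\ell\ge0}\frac{(bz)^\ell}{\ell!}\sum_{\tau=0}^{\ell}\binom{\ell}{\tau}\E\left[e^{-bY}Y^\tau\right].
\end{align}
By (\ref{eq:gf}), $P_m$ is the coefficient of $z^{m-1}$ in the product of (\ref{eq:factor1}) and (\ref{eq:factor2}). The contributing terms have $k=m-1-\ell$, for which
\begin{align}
\frac{(-1)^k b^\ell}{k!\,\ell!}=\frac{(-1)^{m-1}}{\Gamma(m)}\binom{m-1}{\ell}(-b)^\ell .
\end{align}
This is (\ref{eq:main}), and (\ref{eq:self}) is a case of (\ref{eq:moment}). \hfill$\blacksquare$

\section{Proof of Theorem \ref{th:tc}}\label{app:tc}

The right side of (\ref{eq:gf}) is jointly analytic in $(x,z)$ near the origin, so we may expand in $x$ before extracting coefficients in $z$. We have
\begin{align}
\frac{e^{-xt^\delta}}{t}=\frac1t-xt^{\delta-1}+O(x^2)
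=\sum_{k\ge0}z^k-x\sum_{k\ge0}\frac{\Gamma(k+1-\delta)}{k!\,\Gamma(1-\delta)}z^k+O(x^2).
\end{align}
Multiplying by the first series in (\ref{eq:factor2}), taking the coefficient of $z^{m-1}$ and substituting for $x$ yields
\begin{align}
{\rm F}_\gamma(\beta)=\FSU+A\,p\lambda+O\left((p\lambda)^2\right),
\end{align}
with $\FSU$ and $A>0$ as stated. The outage probability is analytic in $p\lambda$ by (\ref{eq:main}), and nondecreasing because adding interferers can only increase $I$. Since $A>0$, it is strictly increasing, and its inverse satisfies
\begin{align}
\lambda(\epsilon)=\frac{\epsilon-\FSU}{A}+O\left(\left(\epsilon-\FSU\right)^2\right).
\end{align}
Substitution into (\ref{eq:tcdef}) gives (\ref{eq:tc}). \hfill$\blacksquare$

\end{document}
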